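\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ls}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[The cyclic group action on Fukaya categories]{A short construction of the cyclic group action on Fukaya categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a positive integer $n$ divides the first Chern class of a compact symplectic manifold $X$. Chow and Leung showed that $\ZZ_{2n}$ then acts on the Fukaya category of $X$ by twisted $A_\infty$ functors. We give a short proof based on a closed formula for the generator: it tensors objects with an $n$-th root of $\det TX$ and multiplies morphisms by a scalar function.
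\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,\omega)$ is a compact symplectic manifold of dimension $2m$ and $Fuk(X)$ is its Fukaya category. We work in the generality of Chow and Leung \cite{CL}: Lagrangians may be immersed, intersections may be clean, and no monotonicity is required.

\medskip
\noindent\textbf{Assumption (A).} We have $c_1(X)\in n\cdot H^2(X;\ZZ)$, where $n$ is a positive integer.
\medskip

Put $\zeta:=e^{\pi i/n}$, and more generally $\zeta^t:=e^{\pi i t/n}$ for $t\in\RR$. Replacing each product $m_k$ of $Fuk(X)$ by $\zeta^{k-2}m_k$ gives an $A_\infty$ category $Fuk(X)_{(\zeta)}$. Following \cite{CL}, we call an $A_\infty$ functor $\Phi:Fuk(X)\to Fuk(X)_{(\zeta)}$ a \textit{$\zeta$-twisted $A_\infty$ functor}. If $\Phi$ is strict, meaning that $\Phi_k=0$ for $k\ne1$, the functor equations read
\begin{equation}\label{functor}
m_k(\Phi_1a_1,\ldots,\Phi_1a_k)=\zeta^{2-k}\,\Phi_1\, m_k(a_1,\ldots,a_k),\qquad k\geqslant0.
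\end{equation}
Such a $\Phi$ also maps $Fuk(X)_{(\zeta^j)}$ to $Fuk(X)_{(\zeta^{j+1})}$, so $\Phi^{2n}$ is an ordinary endofunctor of $Fuk(X)$. Our purpose is to give a simpler proof of the following result.

\begin{Th}[{cf.\ \cite[Theorem 1.1]{CL}}]\label{thm}
Under \textup{(A)}, $Fuk(X)$ admits a strict $\zeta$-twisted $A_\infty$ functor $\Phi$ with $\Phi^{2n}=\id$. In particular, $\Phi^{2n}$ is $A_\infty$ homotopic to the identity.
\end{Th}

If $Fuk(X)$ were graded, the map $a\mapsto\zeta^{-\deg a}a$ would satisfy \eqref{functor}. In general a morphism $a$ still has a real-valued degree $|a|$, namely its degree as a cochain plus the sum of the angles between the two Lagrangians, measured in units of $\pi$. A polygon respects this degree up to an error $\Delta$, the change of Lagrangian phase along its sides. On the other hand, an $n$-th root $N$ of $\det TX$ is naturally flat on every Lagrangian, and its holonomy around the polygon is $\zeta^{\Delta}$. The two effects cancel, so we can take
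\begin{equation}\label{formula}
\Phi(L,\ls)=(L,\ls\otimes N),\qquad \Phi_1(a)=\zeta^{-|a|}\,a.
\end{equation}

\begin{Rem}
The proof in \cite{CL} lifts the structure group of $TX$ to a cover of $U(m)$, forms a $2n$-fold cover of the Lagrangian Grassmannian bundle, and pulls it back to each Lagrangian. To compare the resulting local systems over a clean intersection $C$, it chooses an adapted complex structure on $TC^{\perp\omega}/TC$, builds a family of Lagrangian paths over $C$, and lifts this family. The functor equations are then checked in a further, infinite cover.

We need none of these constructions, because all our local systems live on a single line bundle over $X$. That bundle cancels from the morphism spaces, which leaves only a scalar to be specified. Beyond the definition of $Fuk(X)$, we use the classification of line bundles by $c_1$ and the diagonalization of a unitary matrix.
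\end{Rem}

Section \ref{action} contains the proof, and Appendix \ref{app} fixes our conventions for $Fuk(X)$. We do not revisit the second part of \cite{CL}, which concerns the moduli of Lagrangian branes.

\section{Action on \texorpdfstring{$Fuk(X)$}{Fuk(X)}}\label{action}

As in \cite{CL}, we take $Fuk(X)$ as given and use only the features listed in Appendix \ref{app}. An object is a Lagrangian immersion $\iota:L\to X$ together with a rank one local system $\ls$ on $L$. A morphism from $(L_0,\ls_0)$ to $(L_1,\ls_1)$ is a cochain on $L_0\times_XL_1$ with coefficients in $Hom(\ls_0,\ls_1)$.

Make $TX$ into a Hermitian bundle by choosing any $\omega$-compatible almost complex structure. It need not be the one used to define holomorphic polygons. A Lagrangian subspace $\lambda\subset T_xX$ with orthonormal basis $e_1,\ldots,e_m$ determines a unit vector
\[
q(\lambda):=(e_1\wedge\cdots\wedge e_m)^{\otimes2}\in(\det T_xX)^{\otimes2},
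\]
which is independent of the basis because orthogonal matrices have determinant $\pm1$.

\begin{Rem}
The idea of cancelling the Maslov index by a twist of local systems is due to Chow and Leung. The $2n$-th roots of the vectors $q(\lambda)$ in $N$ form a Maslov cover in the sense of Seidel \cite{Seidel}, and \eqref{formula} is a closed formula for the functor which \cite{CL} attaches to this cover. Tensoring with an ambient line bundle that is flat on Lagrangians goes back to Fukaya \cite{FuGalois}, who used a prequantum bundle. Auroux and Smith \cite{AS} use bundles that are flat on all of $X$.
\end{Rem}

\begin{Rem}
The section $q(TL)$ is a classical tool for computing Maslov indices \cite{CG}. The real-valued degree defined by angles is also known; see for instance Palmer and Woodward \cite{PW}. More recently, Piccirilli \cite{Pi} has studied twisting by the Maslov character without a Maslov cover, for monotone Lagrangians such that $\pi_1(L)\to\pi_1(X)$ is trivial. Infinitesimal versions of the rescaling $m_k\mapsto\zeta^{k-2}m_k$ appear in the work of Hugtenburg \cite{Hu} and Kim \cite{Kim}.
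\end{Rem}

\subsection{Object level}

Line bundles are classified by $c_1$, so (A) provides a Hermitian line bundle $N$ on $X$ and a unitary isomorphism $N^{\otimes n}\cong\det TX$. For a Lagrangian immersion $\iota:L\to X$, we then regard $q_L:=q(TL)$ as a unit section of $\iota^*N^{\otimes2n}$. Locally $q_L$ has $2n$-th roots in $\iota^*N$, and any two of them differ by a constant factor. Declaring these roots to be flat turns $\iota^*N$ into a local system $N_L$. By construction, $q_L$ is a flat trivialization of $N_L^{\otimes2n}$.

\begin{Def}
Put $\Phi(L,\ls):=(L,\ls\otimes N_L)$.
\end{Def}

\subsection{Morphism level}

Let $p$ be a point of a component $C$ of $L_0\times_XL_1$, and let $\lambda_0,\lambda_1$ be the tangent spaces of $L_0,L_1$ at $p$. We recall the angles between them. The orthogonal reflections $\sigma_0,\sigma_1$ in $\lambda_0,\lambda_1$ are antilinear, so $U:=\sigma_0\sigma_1$ is unitary. Write its eigenvalues as $e^{2\pi i\theta_1},\ldots,e^{2\pi i\theta_m}$ with $0\leqslant\theta_l<1$, and put
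\[
\alpha(p):=\theta_1+\cdots+\theta_m.
\]
Since $\sigma_0U\sigma_0=U^{-1}$, the antilinear involution $\sigma_0$ preserves each eigenspace of $U$. Hence $U$ has a unitary eigenbasis $e_1,\ldots,e_m$ lying in $\lambda_0$. The reflection $\sigma_1=\sigma_0U$ fixes $e^{-\pi i\theta_l}e_l$, so
\begin{equation}\label{angles}
\lambda_0=\bigoplus_l\RR\, e_l,\qquad \lambda_1=\bigoplus_l\RR\, e^{-\pi i\theta_l}e_l.
\end{equation}

Over $C$, the local systems $N_{L_0}$ and $N_{L_1}$ are two flat structures on the same line bundle.

\begin{Lemma}\label{flat}
Multiplication by $\zeta^{-\alpha}$ is an isomorphism of local systems $N_{L_0}|_C\to N_{L_1}|_C$. Its $2n$-th tensor power sends $q_{L_0}$ to $q_{L_1}$.
\end{Lemma}

\begin{proof}
By \eqref{angles}, $q_{L_1}=e^{-2\pi i\alpha}q_{L_0}=(\zeta^{-\alpha})^{2n}q_{L_0}$. Thus $\zeta^{-\alpha}$ sends roots of $q_{L_0}$ to roots of $q_{L_1}$, and it remains to see that $\alpha$ is continuous on $C$. The eigenvalues of $U$ vary continuously with $p$. As the intersection is clean, exactly $\dim(\lambda_0\cap\lambda_1)=\dim C$ of them equal $1$ at every point. The others therefore vary continuously in $S^1\setminus\{1\}$, where $\theta$ is a continuous function of $e^{2\pi i\theta}$.
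\end{proof}

The bundles $Hom(\ls_0,\ls_1)$ and $Hom(\ls_0\otimes N_{L_0},\ls_1\otimes N_{L_1})$ over $C$ are identified by $f\mapsto f\otimes\id_N$. By Lemma \ref{flat}, multiplication by $\zeta^{-\alpha}$ carries the flat structure of the first to that of the second. It therefore induces an isomorphism of cochain complexes, whichever model of cochains is used.

\begin{Def}
For an $r$-cochain $a$ on $C$ with coefficients in $Hom(\ls_0,\ls_1)$, let $|a|$ be the function $r+\alpha$ on $C$. Put
\[
\Phi_1(a):=\zeta^{-|a|}\,a,\qquad \Phi_k:=0\quad(k\ne1).
\]
\end{Def}

\subsection{Proof of Theorem \ref{thm}}

We check \eqref{functor} for each term of the sum \eqref{mk} which defines $m_k$. The differential $d$ commutes with $\zeta^{-\alpha}$ and raises $r$ by one, so $d\,\Phi_1=\zeta\,\Phi_1d$, as required.

Now let $a_0=m_{k,\beta}(a_1,\ldots,a_k)$, where $a_j$ has cochain degree $r_j$. Let $u$ be a polygon in the class $\beta$, with input corners $p_1,\ldots,p_k$ and output corner $p_0$. Choose a unitary trivialization of $u^*N$ over the disk. Along the $j$-th side of $u$ we can then write $q_{L_j}=e^{2\pi i\phi_j}$ with $\phi_j$ real and continuous. Let $\Delta$ be the sum of the increments of $\phi_0,\ldots,\phi_k$ along their sides.

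The Maslov index $\mu(\beta)$ is the number of turns made by $q$ along the sides and the short paths \eqref{short} at the corners, the path at $p_0$ being run backwards. Along the short path at $p$, the vector $q$ makes $-\alpha(p)$ turns. Hence $\mu(\beta)=\Delta-\sum_{j\geqslant1}\alpha(p_j)+\alpha(p_0)$, and the degree formula $r_0=\sum_{j\geqslant1}r_j+2-k-\mu(\beta)$ of (F1) becomes
\begin{equation}\label{degree}
|a_0|=|a_1|+\cdots+|a_k|+2-k-\Delta,
\end{equation}
where $|a_j|$ is evaluated at $p_j$.

Along the $j$-th side, $\zeta^{\phi_j}$ is a $2n$-th root of $q_{L_j}$, that is, a flat section of $N_{L_j}$. So parallel transport in $N$ along all the sides in turn is multiplication by $\zeta^{\Delta}$. By (F2) and \eqref{degree}, applying $\Phi$ to the objects and to the inputs therefore multiplies the contribution of $u$ by
\[
\zeta^{\Delta}\cdot\zeta^{-|a_1|-\cdots-|a_k|}=\zeta^{2-k}\cdot\zeta^{-|a_0|}.
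\]
The right hand side depends on $u$ only through $p_0$, and it is the factor by which $\zeta^{2-k}\Phi_1$ multiplies the output. This proves \eqref{functor}.

Finally, the trivialization $q_L$ identifies $\Phi^{2n}(L,\ls)=(L,\ls\otimes N_L^{\otimes2n})$ with $(L,\ls)$.\footnote{To make this a literal equality, present local systems by \v{C}ech cocycles on a fixed good cover of each $L$, and choose a root of $q_L$ on each open set. Then $\Phi$ multiplies cocycles by a fixed cocycle of $2n$-th roots of unity.} On $r$-cochains, $\Phi_1^{2n}$ is $\zeta^{-2nr}=1$ times the map induced by $(\zeta^{-\alpha})^{2n}:q_{L_0}\mapsto q_{L_1}$, which is the identity in these trivializations. Hence $\Phi^{2n}=\id$. \qed

\begin{Rem}
In some constructions \cite{AJ,Fu,FOOO}, polygons yield only truncations of the $A_\infty$ structure and maps comparing them, and $Fuk(X)$ is assembled from these algebraically. This is why \cite{CL} states the theorem up to homotopy. Our argument covers such versions as follows.

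Consider the operator $g\mapsto\Phi_1^{-1}\circ g\circ\Phi_1^{\otimes k}$ on $k$-linear operations. Its $2n$-th power is the identity. Say that $g$ has \textit{weight} $w\in\ZZ_{2n}$ if it lies in the $\zeta^w$-eigenspace. Weights define a grading, and they add under composition. The proof above does not use that $u$ is holomorphic, so it shows that any count of polygons of cochain degree $w-\mu(\beta)$ has weight $w$. Thus the truncated products have weight $2-k$ and the comparison maps have weight $1-k$, as in a graded theory. The algebraic steps form composites and choose solutions of linear equations, such as splittings and primitives of obstruction cocycles. The component of a solution in the expected weight is again a solution. If we always choose this component, the final $m_k$ has weight $2-k$, which is \eqref{functor}.

Other choices give a homotopy equivalent category $\mathcal A$. Let $G:\mathcal A\to Fuk(X)$ be a homotopy equivalence with homotopy inverse $H$. The maps $\zeta^{k-1}H_k$ form a functor $H_{(\zeta)}:Fuk(X)_{(\zeta)}\to\mathcal A_{(\zeta)}$. Then $H_{(\zeta)}\circ\Phi\circ G$ is a twisted functor on $\mathcal A$, and its $2n$-th power is homotopic to $H\circ\Phi^{2n}\circ G=H\circ G$, hence to the identity.
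\end{Rem}

\appendix
\section{\texorpdfstring{$Fuk(X)$}{Fuk(X)}}\label{app}

This is the setting of \cite[Appendix A]{CL}. For constructions we refer to \cite{AJ,Fu,FOOO}.

Fix a finite collection of compact, oriented, relatively spin immersed Lagrangians which meet themselves and each other cleanly. Thus every component $C$ of a fiber product $L_0\times_XL_1$ is a manifold with $TC=TL_0\cap TL_1$. An object is a pair $\LL=(L,\ls)$, where $L$ belongs to the collection and $\ls$ is a rank one complex local system on $L$. The morphism spaces are
\[
Hom(\LL_0,\LL_1)=\bigoplus_{C\in\pi_0(L_0\times_XL_1)}\Omega^\bullet\big(C;Hom(\ls_0,\ls_1)\big),
\]
where $(\Omega^\bullet,d)$ is a model of cochains with local coefficients, such as the de Rham or the singular one, with scalars extended to the Novikov ring.\footnote{The coefficients are also twisted by an orientation local system on $C$. It does not depend on $\ls_0$ or $\ls_1$, and $\Phi$ acts on it by the identity.}

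A \textit{polygon} is a continuous map $u$ from the disk to $X$, with boundary points $\xi_0,\ldots,\xi_k,\xi_{k+1}=\xi_0$ in counterclockwise order, and with a lift $\gamma_j$ to $L_j$ of the side from $\xi_j$ to $\xi_{j+1}$ for $0\leqslant j\leqslant k$. The endpoints of these lifts define input corners $p_j\in L_{j-1}\times_XL_j$ for $1\leqslant j\leqslant k$ and an output corner $p_0\in L_0\times_XL_k$. A stable map with nodal domain is regarded as a polygon by precomposing it with a map from the disk which collapses circles and arcs to the nodes. The homotopy class $\beta$ of $u$ is understood to record the components $C_j$ containing the $p_j$.

In the notation of \eqref{angles}, the \textit{short path} \cite{Auroux} from $\lambda_0$ to $\lambda_1$ is
\begin{equation}\label{short}
\lambda_t=\bigoplus_l\RR\,e^{-\pi it\theta_l}e_l,\qquad0\leqslant t\leqslant1.
\end{equation}
A polygon determines a loop of Lagrangian subspaces of $u^*TX$. It follows $TL_0$ along $\gamma_0$, then the short path at $p_1$, then $TL_1$ along $\gamma_1$, and so on, and it closes up by running backwards along the short path at $p_0$. The \textit{Maslov index} $\mu(\beta)$ is the winding number of $q$ along this loop, in any trivialization of $u^*(\det TX)^{\otimes2}$ over the disk. The moduli space of holomorphic polygons in the class $\beta$ has virtual dimension $\dim C_0+\mu(\beta)+k-2$.\footnote{This agrees with \cite{CL}. There the short path is $e^{-\pi tJ_C/2}(\lambda_0/TC)$, for a compatible complex structure $J_C$ on $TC^{\perp\omega}/TC$ taking $\lambda_0/TC$ to $\lambda_1/TC$. The choice $J_Ce_l=-e^{-\pi i\theta_l}e_l$ for $\theta_l\ne0$ gives \eqref{short}, up to the speed of rotation in each line $\CC e_l$. Also, the loop is closed there by the short path from $TL_k$ to $TL_0$, in which each nonzero $\theta_l$ is replaced by $1-\theta_l$. The resulting index is $\mu'=\mu-(m-\dim C_0)$, and the dimension is written as $m+\mu'+k-2$.}

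The $A_\infty$ products are
\begin{equation}\label{mk}
m_k=\delta_{k,1}\,d+\sum_\beta T^{\omega(\beta)}\,m_{k,\beta},
\end{equation}
where $m_{k,\beta}$ pulls cochains on $C_1,\ldots,C_k$ back to this moduli space, multiplies them, and pushes the result forward to $C_0$. We use two features of this definition.
\begin{itemize}
\item[(F1)] By the dimension formula, $m_{k,\beta}$ has cochain degree $2-k-\mu(\beta)$.
\item[(F2)] The moduli spaces, their perturbations and the signs do not depend on the local systems. These enter only through the rule by which a polygon combines the coefficients $f_j\in Hom(\ls_{j-1},\ls_j)_{p_j}$ of the inputs, namely
\[
(f_1,\ldots,f_k)\longmapsto P_k\circ f_k\circ\cdots\circ P_1\circ f_1\circ P_0\in Hom(\ls_0,\ls_k)_{p_0},
\]
where $P_j$ is parallel transport in $\ls_j$ along $\gamma_j$.
\end{itemize}

\end{document}
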